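# Eigenvalue asymptotics of perturbed periodic Dirac systems with a uniformly bounded remainder.

Claude

*Autonomous unpublished manuscript*

**2020 MSC:** 34L20, 34L40, 34E20, 81Q10, 81Q20

**Abstract.** We count the eigenvalues which a perturbation of angular momentum type, varying on a long scale $c$, creates in a spectral gap of a periodic Dirac system. Schmidt's quasi-semiclassical formula for this number is shown to hold without his regularity hypotheses. For smooth perturbations we find an explicit second term which makes the formula correct up to a bounded error. For the angular momentum term, the bound is uniform over the whole gap. The second term is bounded away from a discrete set of energies, but it can have any of the orders $\log c$ and $c^{1/2-1/n}$. We also show that the exceptional gap of a radially periodic three-dimensional Dirac operator can be partially filled with dense point spectrum.

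## 1 Introduction.

Sobolev [16] showed that the eigenvalues produced in a gap of Hill's operator by a strong decaying perturbation obey a Weyl law, with the quasimomentum in place of the momentum. Finer results are known under further assumptions. They include trace expansions [3], sharp remainder estimates for perturbations of one sign [5], and Bohr–Sommerfeld rules for analytic perturbations with non-degenerate turning points [9].

For Dirac systems the natural perturbation is the angular momentum term, which is singular and has no sign. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, $J=-i\sigma_2$, and
$$\tau=J\frac{d}{dx}+m\sigma_3+q,$$
where $m>0$ and $q\in L^1_{\rm loc}(\mathbb R)$ is real and $\alpha$-periodic. The three-dimensional Dirac operator $H$ with potential $q(|\cdot|)$ is a direct sum of the half-line operators $H_\kappa=\tau+\kappa\sigma_1/r$, $\kappa\in\mathbb Z\setminus\{0\}$, each repeated finitely often. One is thus led to study
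$$\tau(c)=\tau+l_0(r/c)\,\sigma_1\qquad(r>0)$$
as $c\to\infty$, for a real function $l_0$. The angular momentum term corresponds to $l_0(\varrho)=\pm1/\varrho$.

For constant $l$, let $h_l$ be the self-adjoint realisation of $\tau+l\sigma_1$ on $\mathbb R$, with discriminant $D(\lambda,l)$ and quasimomentum $k(\lambda,l)$. Fix a spectral gap $G$ of $h=h_0$. Let $h(c)$ be any self-adjoint realisation of $\tau(c)$, let $N(c)$ be its total spectral multiplicity in $(\lambda_1,\lambda_2)\subset G$, and put
$$W=\frac1{\alpha\pi}\int_0^\infty\big(k(\lambda_2,l_0(\varrho))-k(\lambda_1,l_0(\varrho))\big)\,d\varrho .$$
Schmidt [15] proved that $N(c)/c\to W$ for $\lambda_1,\lambda_2\in G$, if $l_0$ is continuous, $l_0(0+)=\infty$, $l_0(\infty)=0$, and
$$q\in L^\infty,\qquad l_0\text{ is locally absolutely continuous near }0,\qquad \limsup_{\varrho\to0}|l_0'|/l_0^2<\infty. \tag{H}$$
See also [1, Chapter 5]. This result has no remainder estimate, although numerically the formula is very accurate [14].

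We first remove (H), as well as the continuity of $l_0$. Subscripts $\pm$ denote positive and negative parts.

**Theorem 1.** *Let $l_0\in L^1_{\rm loc}(0,\infty)$ tend to $0$ at $\infty$, and let at least one of $(l_0)_+$, $(l_0)_-$ be integrable near $0$. Then $N(c)/c\to W<\infty$ for all $\lambda_1<\lambda_2$ in $G$. If $l_0$ is monotone and integrable near $\infty$, then $\lambda_1,\lambda_2$ may also be end-points of $G$.*

For the remainder we assume
$$l_0\in C^\infty(0,\infty),\qquad |l_0(0+)|=\infty,\qquad l_0(\infty)=0,\qquad\text{all zeros of }l_0'\text{ have finite order.}\tag{R}$$
To reach the ends of the gap, we also assume that for some $p\in\mathbb N$
$$t\mapsto l_0(t^{-p})\text{ extends smoothly to }t=0\text{, with a zero of finite order there.}\tag{R$_\infty$}$$

The periodic and antiperiodic eigenvalues of $\tau+l\sigma_1$ on $[0,\alpha]$ form real-analytic branches $E_j(l)$. They have real, normalised eigenfunctions $u_j(\cdot,l)$ depending analytically on $l$ ([7], Theorem VII.3.9). Define
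$$\mu_j(l)=-\frac{(D\,\partial_\lambda D)(E_j(l),l)}{2\alpha^2},\qquad \beta_j(l)=\int_0^\alpha u_j^TJ\,\partial_lu_j\,dx .$$

Our main result is the following.

**Theorem 2.** *Assume* (R). *Let $\Lambda$ be a compact subinterval of $G$, or let $\Lambda=G$ if* (R$_\infty$) *holds. Fix a bounded open interval $U\supset\overline\Lambda$ such that $\overline U\setminus\overline\Lambda$ contains none of the $E_j(0)$, and set*
$$\Gamma(\lambda,c)=\frac1\pi\sum_j\int_{\{r:\,E_j\in U\}}\operatorname{sgn}\mu_j\left\{\Big(\mu_j(\lambda-E_j-\beta_jl')-\frac1{4r^2}\Big)_+^{1/2}-\big(\mu_j(\lambda-E_j)\big)_+^{1/2}\right\}dr .$$
*Here $E_j,\mu_j,\beta_j$ are evaluated at $l=l_0(r/c)$, $l'=dl/dr$, and the sum is finite. Then there are constants $C,c_0$ such that*
$$\big|N(c)-cW-\Gamma(\lambda_2,c)+\Gamma(\lambda_1,c)\big|\le C$$
*for all $c\ge c_0$ and all $\lambda_1<\lambda_2$ in $\Lambda$.*

This determines the accuracy of the uncorrected formula.

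**Corollary 1.** *Assume* (R), *and let $\Lambda_0\subset G$ be compact. Let $n\ge1$ bound the orders of the zeros of the functions $E_j\circ l_0-\lambda$, $\lambda\in\Lambda_0$; such an $n$ always exists. Then, uniformly for $\lambda_1,\lambda_2\in\Lambda_0$,*
$$N(c)-cW=\begin{cases}O(1)&(n=1),\\ O(\log c)&(n=2),\\ O(c^{1/2-1/n})&(n\ge3).\end{cases}$$
*The first case applies whenever $\Lambda_0$ avoids the critical values of the $E_j\circ l_0$. These have no accumulation point in $G$.*

One might hope that the remainder is always bounded for the angular momentum term. This is false, and each of the above rates is attained.

**Theorem 3.** *Let $l_0(\varrho)=1/\varrho$ and $n\ge2$. There are $m>0$, a periodic step function $q$, points $\lambda_1<\lambda_2$ in a gap of $h$, and a constant $C_n\ne0$ such that*
$$N(c)-cW\sim C_2\log c\quad(n=2),\qquad N(c)-cW\sim C_n\,c^{1/2-1/n}\quad(n\ge3).$$

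Thus the remainder is always $o(c^{1/2})$, and no smaller exponent serves for all $q$.

The operator $H$ has dense point spectrum in all gaps of $h$, with one possible exception [11], [12]. The question whether the exceptional gap can be filled only in part is stated as open in [15]. The answer is yes.

**Theorem 4.** *If $q$ is bounded, then $\sigma_{\rm ess}(H)\cap G=G\cap\bigcup_{l\in\mathbb R}\sigma(h_l)$.*

*Let $m=1$, and let $q$ have period $2+\delta$ and take the values $4,-4,0$ on $(0,1)$, $(1,2)$, $(2,2+\delta)$. For small $\delta>0$, one gap of $h$ contains both an interval of dense point spectrum of $H$ and an interval free of essential spectrum of $H$.*

*Remarks.*

1. The condition at $0$ in Theorem 1 holds whenever $l_0$ is bounded on one side there. It cannot be replaced by $l_0\in L^s(0,1)$ with $s<1$; see the end of Section 3.

2. All powers $\pm\varrho^{-s}$, $s>0$, satisfy (R). Those with rational $s$ also satisfy (R$_\infty$); for irrational $s$ we do not claim uniformity up to the ends of $G$. Theorem 2 makes no non-degeneracy assumption on the periodic problem, so turning points of any order and crossings of band edges are allowed.

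3. The ingredients of $\Gamma$ have well-known counterparts. The number $\mu_j$ is twice the effective mass. The shift $\beta_jl'$ is a first-order adiabatic correction of Rammal–Wilkinson type (cf. [2], [10]). The term $1/(4r^2)$ is Langer's correction [8]. It matters only near the ends of $G$, where Kneser-type criteria for the accumulation of eigenvalues are known [13], [17].

## 2 Prüfer angles and band edges of periodic Dirac systems.

Write a real solution as $u=|u|e$ with $e=(\cos\theta,-\sin\theta)^T$. If $Ju'=Su$, then $\theta'=e^TSe$. For $(\tau+l\sigma_1)u=\lambda u$ this reads
$$\theta'=\lambda-q-m\cos2\theta+l\sin2\theta. \tag{1}$$
We write $[\theta]_a^b=\theta(b)-\theta(a)$. The increments of two solutions of (1) differ by less than $\pi$.

We use the following standard facts for constant $l$ ([1], [15], [18]). The quasimomentum is the rotation number of the period map of (1), so
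$$\big|[\theta]_a^{a+n\alpha}-nk(\lambda,l)\big|\le\pi\qquad(n\in\mathbb N). \tag{2}$$
It is continuous, and non-decreasing in $\lambda$. Its points of growth form $\sigma(h_l)=\{|D|\le2\}$, which is the closure of $\{|D|<2\}$. The end-points of $G$ are simple periodic or antiperiodic eigenvalues, and simple zeros of $D^2-4$. Moreover,
$$m\sigma_3+l\sigma_1=e^{\phi J}z\sigma_1e^{-\phi J},\qquad z=\sqrt{m^2+l^2},\quad 2\phi=\arg(l-im), \tag{3}$$
so $D$ depends on $m$ and $l$ only through $z$.

**Lemma 1.**

a) *If $\theta'=f+l\sin2\theta$ with $f,l\in L^1(a,b)$, then $|[\theta]_a^b|\le\pi+2\int_a^b(|f|+l_-)$. The same holds with $l_+$ in place of $l_-$.*

b) *For every bounded set of values $\lambda$ there is $L$ such that the solutions of* (1) *satisfy $|[\theta]_a^b|\le2\pi$ whenever $l\ge L$ throughout $[a,b]$, or $l\le-L$ throughout $[a,b]$.*

*Proof.* a) Let $\chi$ be twice the indicator function of $\{\sin2\theta<0\}$. It is $\pi$-periodic with mean $1$, so
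$$[\theta]_a^b-\pi\le\int_{\theta(a)}^{\theta(b)}\chi=\int_a^b\chi(\theta)\theta'\le2\int_a^b(|f|+l_-).$$
The set $\{\sin2\theta>0\}$ gives the lower bound. Interchanging the two sets gives the estimates with $l_+$.

b) The function $f_0=|q|+m+\sup|\lambda|$ is periodic and locally integrable. Hence there is $K$ with $\int_If_0\le\pi/4+K|I|$ for all intervals $I$. Let $l\ge2K$. While $\theta$ stays in a component of $\{\sin2\theta\le-1/2\}$, it can increase by at most $\pi/4$. These components have length $\pi/3$, so $\theta$ cannot cross one upwards. Likewise it cannot cross a component of $\{\sin2\theta\ge1/2\}$ downwards. The case $l\le-2K$ is symmetric. $\square$

Consequently, for $\lambda$ in a bounded set and large $|l|$, we have $k(\lambda,l)=0$ and $\lambda\notin\sigma(h_l)$. In particular $k(\lambda,\cdot)$ is bounded and no $E_j$ is constant. Since $|E_j'|\le1$, only finitely many $E_j$ take values in a given bounded set.

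Next we bring the periodic equation into a normal form which stays regular at band edges and at their crossings. Put
$$\omega(a,b)=\sqrt{a_+b_+}-\sqrt{a_-b_-}=\operatorname{sgn}b\,\sqrt{(ab)_+}.$$
This is the mean rate of growth of the solutions of $\varphi'=a\cos^2\varphi+b\sin^2\varphi$.

**Lemma 2.** *Let $d\in\{0,1,2\}$ branches pass through $(\lambda_*,l_*)$, and label them $E_i$, $1\le i\le d$. On a small rectangle around this point there is $P(x;\lambda,l)\in SL_2(\mathbb R)$, analytic in $(\lambda,l)$ and periodic or antiperiodic in $x$, with the following properties.*

a) *For constant $l$, the substitution $u=Pv$ gives $Jv'=Sv$, where $S=\operatorname{diag}(s_1,s_2)$ is independent of $x$ and $\alpha^2s_1s_2<\pi^2$. The matrix $B=P^TJ\partial_lP$ is symmetric and $\alpha$-periodic, with diagonal mean value $\bar B=\operatorname{diag}(b_1,b_2)$.*

b) *There is $\nu\in\mathbb Z$ such that the Prüfer angles of $u=Pv$ and $v$ differ by $\nu\pi x/\alpha+O(1)$, even if $l$ varies continuously with $x$. Moreover,*
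$$k=\nu\pi+\alpha\,\omega(s_1,s_2),\qquad D=\pm2\cos\big(\alpha\sqrt{s_1s_2}\big).$$

c) *For $i>d$, $s_i$ has no zeros. For $i\le d$, $s_i=g_i\cdot(\lambda-E_i(l))$ with analytic $g_i>0$. On the curve $\lambda=E_i(l)$ we have $\mu_i=g_is_{3-i}$ and, unless $\mu_i\equiv0$,*
$$\tilde\beta_i:=b_i/g_i=\beta_i+O(|E_i'|).$$

*Proof.* Let $\Phi$ be the canonical fundamental matrix and $M=\Phi(\alpha)$. Choose the sign so that $\operatorname{tr}(\pm M)\ge0$ at the given point. Nearby, $\pm M=e^{\alpha X}$ with the principal logarithm, and $X$ is real, traceless and analytic, with $\alpha^2\det X<\pi^2$. Start with $P=\Phi e^{-xX}$ and the symmetric matrix $S=JX$. The dimension of $\ker S$ is the number of branches through $(\lambda,l)$. Replacing $P$ by $PC(\lambda,l)$, with $C\in SL_2(\mathbb R)$, replaces $S$ by $C^TSC$.

Since $P^TJP=J$, the matrix $B$ is symmetric, and
$$S=P^T(\lambda-q-m\sigma_3-l\sigma_1)P-P^TJ\partial_xP.$$
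With the periodic matrix $Y=P^{-1}\partial_\lambda P$, differentiation gives
$$\partial_\lambda S=P^TP+Y^TS+SY-J\partial_xY.$$
Averaging over a period, we find
$$e^T(\partial_\lambda S)e=\frac1\alpha\int_0^\alpha|Pe|^2\,dx>0\qquad\text{if }Se=0,\ e\neq0. \tag{4}$$

If $d\le1$, then $S\ne0$ at the given point. After a constant rotation $S_{22}\neq0$, and completing the square makes $S$ diagonal.

If $d=2$, first choose $C(l)$ with first column $u_1(0,l)$. Then $S_{11}$ and $S_{12}$ vanish on $\lambda=E_1(l)$, and $\partial_\lambda S_{11}>0$ by (4). So $S_{12}/S_{11}$ is analytic, and we can again complete the square.

In either case, (4) shows that each $s_i$ vanishing at the given point has a graph as its zero set, on which $\partial_\lambda s_i>0$. Comparing with $\dim\ker S$ identifies these graphs as the branches $E_i$. This gives the factorisations in c).

A further factor $C=e^{f(\lambda,l)\sigma_3}$ preserves all this and adds $\partial_lf$ to $\bar B_{12}$. We choose $f$ so that $\bar B_{12}=0$.

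Lift the action of $P$ on directions to a continuous map of angles. It commutes with translation by $\pi$, and changes by a constant $\nu\pi$ when $x$ increases by $\alpha$. This proves b).

The formula for $D$ gives $\mu_i=\partial_\lambda(s_1s_2)=g_is_{3-i}$ on $\lambda=E_i$. If $d=2$ and $E_1\equiv E_2$, this vanishes identically. Otherwise the column $P_i(\cdot;E_i(l),l)$ is a multiple of $u_i(\cdot,l)$, of squared norm $\alpha g_i$ by (4). Since $u_i^TJu_i=0$, we obtain
$$\int_0^\alpha P_i^TJ(\partial_lP_i+E_i'\,\partial_\lambda P_i)\,dx=\alpha g_i\beta_i .$$
This proves the last assertion. $\square$

If $l=l(r)$ is smooth and stays in the rectangle, the substitution $u=P(r;\lambda,l(r))v$ leads to
$$Jv'=(S-l'B)v. \tag{5}$$

## 3 Proof of Theorem 1.

From now on $l(r)=l_0(r/c)$. We use a standard consequence of oscillation theory and the spectral theorem.

**Lemma 3.** *Let $\theta_1,\theta_2$ solve* (1) *for $\lambda_1,\lambda_2$, and put $\Theta(a,b)=([\theta_2]_a^b-[\theta_1]_a^b)/\pi$. If $N(c)<\infty$, then $|N(c)-\Theta(a,b)|\le5$ for all sufficiently small $a$ and large $b$. Otherwise $\Theta(a,b)\to\infty$ as $a\to0$, $b\to\infty$.*

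*Proof.* Let $N_{a,b}$ count the eigenvalues in $(\lambda_1,\lambda_2)$ of a realisation on $[a,b]$ with separated boundary conditions. The Prüfer angle increases with $\lambda$ for a fixed initial value, so $|N_{a,b}-\Theta(a,b)|\le3$.

Each of $N(c)$ and $N_{a,b}$ is the maximal dimension of a subspace of the operator domain whose non-zero elements satisfy
$$\big\|\big(\tau(c)-\tfrac12(\lambda_1+\lambda_2)\big)u\big\|<\tfrac12(\lambda_2-\lambda_1)\|u\|.$$
Imposing $u(a)=u(b)=0$ and extending by zero gives $N(c)\ge N_{a,b}-2$.

Conversely, $\infty$ is in the limit point case ([18], Corollary to Theorem 6.8). So the minimal domain has codimension at most $1$ in that of $h(c)$. Approximating by compactly supported functions, we get $N_{a,b}\ge n-1$ for any finite $n\le N(c)$, once $[a,b]$ is large enough. $\square$

It therefore suffices to estimate, for one $\lambda$ at a time,
$$R(a,b)=[\theta]_a^b-\frac1\alpha\int_a^bk(\lambda,l(r))\,dr .$$
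We treat the two ends and the middle separately. In the middle we freeze the perturbation locally, as in [16] and [15].

*Near $0$.* By Lemma 1 a) and the boundedness of $k$,
$$|R(a,c\varrho_0)|\le C\Big(1+c\varrho_0+c\int_0^{\varrho_0}(l_0)_\pm\Big)\qquad(0<a<c\varrho_0), \tag{6}$$
with either choice of sign.

*Near $\infty$, for $\lambda\in G$.* Choose $\delta>0$ with $[\lambda-\delta,\lambda+\delta]\subset G$, and $\varrho_1$ with $|l_0|\le\delta$ on $(\varrho_1,\infty)$. There the right-hand side of (1) lies between those for the parameters $(\lambda\pm\delta,0)$, which have the same quasimomentum. Comparison and (2) give $k(\lambda,l)=k(\lambda,0)$ for $|l|\le\delta$, and
$$|R(a,b)|\le C\qquad(c\varrho_1\le a<b). \tag{7}$$
This holds locally uniformly in $\lambda\in G$.

*Near $\infty$, for $\lambda\in\partial G$ and monotone $l_0$.* Apply Lemma 2 at $(\lambda,0)$, where $d=1$. By (3), $D$ is even in $l$. Hence $s_1=O(l^2)$ and $k(\lambda,l)-\nu\pi=O(|l|)$.

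Suppose first that $l$ is smooth, small and free of zeros, with $|l|$ non-increasing. Let $\varphi$ be the Prüfer angle of (5). Then $Y=|l|^{-1}\tan\varphi$ satisfies
$$Y'=O(|l|)(1+Y^2)+|l'/l|\,\big(Y+O(1+l^2Y^2)\big).$$
Fix a large $K$, and let $|l|\le1/(K+1)$. Then $Y'\ge-C|l|$ when $Y\in[K,K+1]$, and $Y'\le C|l|$ when $-Y\in[K,K+1]$. Each net decrease of $\varphi$ by $\pi$, apart from a bounded number, requires a downward crossing of the first interval. Each net increase requires an upward crossing of the second. Every such crossing uses up at least $1/C$ of $\int|l|$. Hence, for large $\varrho_1$,
$$|R(a,b)|\le C\Big(1+c\int_{\varrho_1}^\infty|l_0|\Big)\qquad(c\varrho_1\le a<b). \tag{8}$$
Approximation in $L^1(a,b)$ extends (8) to any monotone $l_0$.

These estimates also show that $W<\infty$, and that $N(c)<\infty$ for every $c>0$.

*The middle.* Fix $\varrho_0<\varrho_1$ and $n\in\mathbb N$. Divide $[c\varrho_0,c\varrho_1]$ into blocks of length $n\alpha$ and a shorter remainder. By (1), the remainder contributes $o(c)$ to $R$. Let $k_c(\varrho)$ be $1/n$ times the increment of $\theta$ over the block containing $c\varrho$, and let $k_c=0$ on the remainder. The total increment over the blocks is then $(c/\alpha)\int k_c$.

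If $\varrho$ is a Lebesgue point of $l_0$, the integral of $|l(r)-l_0(\varrho)|$ over this block tends to $0$. Gronwall's inequality and (2) give
$$\limsup_{c\to\infty}|k_c(\varrho)-k(\lambda,l_0(\varrho))|\le\pi/n .$$
By (1), $|k_c|$ is at most a constant plus $\alpha$ times the block average of $|l_0|$. So the $k_c$ are uniformly integrable, and
$$\limsup_{c\to\infty}c^{-1}|R(c\varrho_0,c\varrho_1)|\le\frac{\pi(\varrho_1-\varrho_0)}{n\alpha}.$$
As $n$ is arbitrary, $R(c\varrho_0,c\varrho_1)=o(c)$. Combine this with (6)–(8) and Lemma 3, and let $\varrho_0\to0$, $\varrho_1\to\infty$. Theorem 1 follows. $\square$

To justify Remark 1, let $q=-m$ on a short interval $(0,\delta)$ and $q=0$ on $(\delta,\alpha)$, so that $0$ lies in a gap of $h$. With $a_j=j^22^j$, $j\geq1$, let $l_0=-a_j$ on the left half and $l_0=a_j$ on the right half of $(2^{-j},2^{1-j})$. Let $l_0=0$ beyond $1$. Then $l_0\in L^s$ for all $s<1$.

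Let $r_j$ be the midpoint of $c(2^{-j},2^{1-j})$. Consider the function
$$u=\big(e^{-a_j|r-r_j|}-e^{-cj^2/2},\,0\big)^T$$
on this interval, extended by zero. For large $j$ we have $|\tau(c)u|=a_je^{-cj^2/2}$ on its support, so $\|\tau(c)u\|/\|u\|\to0$. Hence $0\in\sigma_{\rm ess}(h(c))$ for every $c$.

## 4 Proof of Theorem 2.

We need a Liouville–Green estimate which is insensitive to the position and multiplicity of the turning points.

**Lemma 4.** *Let $\psi'=A_1\cos^2\psi+A_2\sin^2\psi$ on $[a,b]$. Let $f,f_1,f_2$ be real functions whose first two derivatives are bounded by $K$. Then*
$$\Big|[\psi]_a^b-\int_a^b\omega(A_1,A_2)\Big|\le C(n,K)$$
*in each of the following cases.*

a) *$b-a\le K$ and $A_i=\Pi_ie^{f_i}$, with real polynomials $\Pi_i$ of degree at most $n$.*

b) *$b\le0$, $A_2=1$ and $A_1(x)=\Pi(t)e^{f(t)}$, where $t=e^x$ and $\Pi$ is a real Laurent polynomial with exponents in $[-n,n]$.*

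*Proof.* We may cut $[a,b]$ into a bounded number of pieces. On each piece we use one of three observations.

(i) If $A_1A_2<0$, then $\psi$ crosses $\pi\mathbb Z$ in one direction only, and $\pi/2+\pi\mathbb Z$ only in the other. So $|[\psi]|\le\pi$, while $\omega=0$.

(ii) Substitute $\tan\varphi=\kappa\tan\psi$, $|\varphi-\psi|<\pi/2$, with a constant $\kappa>0$. This replaces $A_1,A_2$ by $\kappa A_1,A_2/\kappa$. Optimising in $\kappa$ gives
$$|[\psi]|\le\pi+2\Big(\int|A_1|\int|A_2|\Big)^{1/2}.$$
The square root also bounds $\int|\omega|$. In particular, we may assume that neither $A_i$ vanishes identically.

(iii) If $A_1A_2>0$, the same substitution with $\kappa=(A_2/A_1)^{1/2}$ gives
$$\varphi'=\omega+g\sin2\varphi,\qquad g=\tfrac14\big(\log(A_2/A_1)\big)'.$$
Insert $1=(\varphi'-g\sin2\varphi)/\omega$ and integrate by parts. This yields
$$\Big|\int g\sin2\varphi\Big|\le\sup\Big|\frac g\omega\Big|+\int\Big(\Big|\Big(\frac g\omega\Big)'\Big|+\frac{g^2}{|\omega|}\Big). \tag{9}$$

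a) Let $\mathcal Z$ consist of $a$ and the complex zeros of $\Pi_1\Pi_2$. Cut $[a,b]$ into pieces on each of which one $\zeta\in\mathcal Z$ is nearest to $x$ and $x-\operatorname{Re}\zeta$ keeps its sign. Put $y=|x-\operatorname{Re}\zeta|+|\operatorname{Im}\zeta|\le2K$.

For all $\zeta'\in\mathcal Z$ we have $|x-\zeta'|\asymp y+|\zeta-\zeta'|$. Hence $|A_i|\asymp A_i^*(y)$, where $A_i^*$ is a polynomial with non-negative coefficients. Also, the first two derivatives of $\log|A_i|$ are $O(y^{-1})$ and $O(y^{-2})$. Here all constants depend only on $n$ and $K$.

Define $y_0>0$ by $y_0^2A_1^*(y_0)A_2^*(y_0)=1$. Where $y\le y_0$, use (ii). Where $y\ge y_0$, either (i) applies or $1/|\omega|=O(y_0)$. In the latter case (9) is $O(1+y_0\int_{y_0}^\infty y^{-2}dy)=O(1)$.

b) Cut at the points $\log|\zeta|\pm1$, where $\zeta$ runs through the non-zero roots of $\Pi$. If $|x-\log|\zeta||\le1$ on a piece for some $\zeta$, then a) applies in the variable $t/|\zeta|$.

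On any other piece, write each factor $t-\zeta$ as $t(1-\zeta/t)$ or $-\zeta(1-t/\zeta)$, so that the quotient has modulus at most $1/e$. This gives
$$A_1=\pm e^{jx+x_0+\phi(x)},$$
with an integer $|j|\le n$, a constant $x_0$, and bounded $\phi$, $\phi'$, $\phi''$ and $\int|\phi'|$.

For the minus sign use (i). For the plus sign use (iii), with $g=-(j+\phi')/4$. If $j=0$, then $\int|g|$ is bounded. Let $j\ne0$. Where $jx+x_0\ge0$, both $1/\omega$ and $\int1/\omega$ are bounded, so (9) is bounded. Where $jx+x_0\le0$, the integral $\int\omega$ is bounded. There Lemma 1 a), with $l=-j/4$ and $f=\omega-\frac14\phi'\sin2\varphi$, bounds $[\varphi]$. $\square$

We combine this with Malgrange's preparation theorem ([4], Theorem 7.5.5). It states that if $F(t,w)$ is real and smooth and $F(\cdot,0)$ has a zero of finite order at $0$, then near the origin $F$ is a smooth non-vanishing function times a real monic polynomial in $t$, with coefficients smooth in $w$.

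Let $\gamma(r)$ be the sum of the integrands in Theorem 2, each extended by zero, so that $\pi\Gamma=\int_0^\infty\gamma\,dr$. By Lemma 3 it suffices to prove
$$R(a,b)=\int_a^b\gamma\,dr+O(1), \tag{10}$$
uniformly for $\lambda\in\overline\Lambda$, $0<a<b<\infty$ and large $c$. As $\overline\Lambda\times[0,\infty]$ is compact, we may assume that $\lambda$ is close to some $\lambda_*$, and that $a/c$ and $b/c$ are close to some $\varrho_*\in[0,\infty]$.

If $\varrho_*=0$, then $k=\gamma=0$, and Lemma 1 b) gives (10).

Let $\varrho_*=\infty$ and $\lambda_*\in G$. Only branches with $E_j(0)\in\overline\Lambda$ can contribute to $\gamma$. These exist only if $\Lambda=G$, and then they are the two branches through the ends of $G$. For them $\mu_j(0)(\lambda_*-E_j(0))<0$, since $D^2>4$ in $G$. So $\gamma=0$ near $\varrho_*$, and (7) gives (10).

Two cases remain. Put $\varepsilon=1/c$.

- In the *interior case* $0<\varrho_*<\infty$, set $t=r/c-\varrho_*$, $\eta=\varepsilon^2$ and $\chi=0$.
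- In the *edge case* $\varrho_*=\infty$, $\lambda_*\in\partial G$, set $t=(r/c)^{-1/p}$, $\eta=t/r^2$ and $\chi=1$. Here $1/r=\varepsilon t^p$ and $d/dr=-p^{-1}\varepsilon t^{p+1}\partial_t$.

In both cases $l$, $l'$ and $\eta$ are smooth functions of $(t,\varepsilon)$ near $(0,0)$. With $\delta=|l'|+r^{-2}$, we have
$$l'^2+|l''|+\chi r^{-3}=O(\eta),\qquad\int_a^b(\delta+\sqrt\eta)\,dr=O(1). \tag{11}$$
Apply Lemma 2 at $(\lambda_*,l_0(\varrho_*))$; in the edge case $d=1$. Since $E_i$ is analytic and non-constant, (R) and (R$_\infty$) imply that $E_i(l)-\lambda_*$ has a zero of finite order at $t=0$ for $i\le d$.

We now average out the periodic term in (5), apply Lemma 4, and identify the resulting integral.

*Step 1: averaging.* With $X=-JS$, equation (5) reads $v'=(X+l'JB)v$. The eigenvalues of $\operatorname{ad}X$ are $0$ and $\pm2i\sqrt{s_1s_2}$. None of them lies in $(2\pi i/\alpha)(\mathbb Z\setminus\{0\})$. Fourier series therefore give a unique periodic solution $Z(x;\lambda,l)$, of mean zero, of
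$$\partial_xZ-[X,Z]=J(B-\bar B).$$
It is real, $C^1$ in $x$, and smooth in the parameters. The substitution $v=(I+l'Z)w$ gives
$$w'=(X+l'J\bar B+O(\eta))w.$$
Thus the Prüfer angle $\psi$ of $w$ satisfies
$$\psi'=\tilde s_1\cos^2\psi+\tilde s_2\sin^2\psi+O(\eta),\qquad\tilde s_i=s_i-l'b_i .$$
By Lemma 2 b),
$$R(a,b)=[\psi]_a^b-\int_a^b\omega(s_1,s_2)\,dr+O(1). \tag{12}$$
For a suitable constant $K$, the increment $[\psi]_a^b$ lies between those for the two equations
$$\psi'=A_1\cos^2\psi+A_2\sin^2\psi,\qquad A_i=\tilde s_i\pm K\eta .$$
The $A_i$ are smooth in $(t,\varepsilon,\lambda)$ and reduce to $s_i$ for $\varepsilon=0$.

*Step 2: the phase integral.* We claim that
$$[\psi]_a^b=\int_a^b\omega(\hat s_1,\hat s_2)\,dr+O(1),\qquad\hat s_1=\tilde s_1-\frac{\chi}{4r^2\tilde s_2},\quad\hat s_2=\tilde s_2. \tag{13}$$
Here and below, terms with the factor $\chi=0$ are omitted.

In the interior case, use the variable $t$, in which the comparison equations have coefficients $cA_i$. By the preparation theorem, with parameters $(\varepsilon,\lambda-\lambda_*)$, Lemma 4 a) applies uniformly on a smaller neighbourhood. Since $\omega(A_1,A_2)=\omega(\tilde s_1,\tilde s_2)+O(\sqrt\eta)$, (13) follows from (11).

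In the edge case we may assume $s_2>0$, replacing $\psi$ by $-\psi$ otherwise. The increment for a comparison equation is then, up to $O(1)$, $\pi$ times the number of zeros of a solution of $(y'/A_2)'+A_1y=0$. Substitute $x=\log t$ and $y=(rA_2)^{1/2}\tilde y$. The equation becomes $\tilde y_{xx}+Q\tilde y=0$, with
$$Q=p^2r^2A_1A_2-(rA_2)^{1/2}\,\partial_x^2(rA_2)^{-1/2}=p^2\big(r^2\tilde s_1\tilde s_2-\tfrac14\big)+O(t).$$
The function $Q/r^2=\varepsilon^2t^{2p}Q$ is smooth in $(t,\varepsilon,\lambda)$ and equals $p^2s_1s_2$ for $\varepsilon=0$. By the preparation theorem, Lemma 4 b) applies uniformly to $Q$. So the increment is $\int\sqrt{Q_+}\,dx+O(1)$. Since $\int\sqrt t\,dx$ is bounded and $|dr|=pr\,|dx|$, this proves (13).

*Step 3: reduction to the band edges.* We use the elementary inequality
$$\big|(x+y)_\pm^{1/2}-x_\pm^{1/2}\big|\le\min\big(|y|^{1/2},\,|y|\,|x|^{-1/2}\big). \tag{14}$$
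Pass from $\omega(s_1,s_2)$ to $\omega(\hat s_1,\hat s_2)$ one argument at a time. If $i>d$, then $s_i$ stays away from $0$, and changing it costs $O(\delta)$.

If $i\le d$, put
$$\xi=\lambda-E_i(l),\qquad \Delta=l'\tilde\beta_i(l)+\frac{\chi}{4r^2\mu_i(l)}=O(\delta),$$
and let $s$ be the current value of the other argument. Lemma 2 c) gives
$$s_i=g_i\xi,\qquad\hat s_i=g_i\big(\xi-\Delta+O(\delta|\xi|+\delta^2)\big),\qquad g_is=\mu_i+O(|\xi|+\delta).$$
Note that $\omega(g_i\xi,s)=\omega(\xi,g_is)$, and likewise for $\hat s_i$.

By (14), dropping the term $O(\delta|\xi|+\delta^2)$ costs $O(\delta)$. To see this, use the first bound if $|\xi|\le K\delta$ and the second otherwise, with $K$ large. Next, replacing $g_is$ by $\mu_i$ in $\omega(\xi-\Delta,g_is)-\omega(\xi,g_is)$ costs
$$O\Big((|\xi|+\delta)^{1/2}\min\big(\delta^{1/2},\delta|\xi|^{-1/2}\big)\Big)=O(\delta).$$
Hence the change due to the $i$th argument is
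$$\omega(\xi-\Delta,\mu_i)-\omega(\xi,\mu_i)+O(\delta). \tag{15}$$

*Step 4: replacing $\tilde\beta_i$ by $\beta_i$.* There is nothing to do if $\mu_i\equiv0$. Otherwise let $y=\xi-l'\beta_i-\chi/(4r^2\mu_i)$. By Lemma 2 c) and (11),
$$l'(\tilde\beta_i-\beta_i)=O(|\xi'|)=O(|y'|+\eta).$$
By (14), the replacement changes the integral of (15) by at most
$$C\int_a^b\big(|y'|\,|y|^{-1/2}+\sqrt\eta\big)\,dr .$$
Now $y$ is bounded and smooth in $(t,\varepsilon,\lambda)$, and equals $\xi$ for $\varepsilon=0$. So some derivative $\partial_t^ny$, $n\ge1$, has no zeros in a small neighbourhood. By Rolle's theorem, $y$ has at most $n$ intervals of monotonicity. The above integral is therefore $O(1)$.

After this replacement, the main part of (15) is the $i$th term of $\gamma$, except that $1/(4r^2)$ carries the factor $\chi$. In the edge case this proves (10) by (12) and (13), since the term for the other end of $G$ vanishes as before.

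In the interior case, omitting $1/(4r^2)$ changes each term of $\gamma$ by at most $1/(2r)$, and this has a bounded integral over $[a,b]$. The terms for branches not passing through the chosen point are then $O(\delta)$ by (14). So (10) holds here as well, and Theorem 2 is proved. $\square$

## 5 The size of the correction.

*Proof of Corollary 1.* Choose a compact interval $\Lambda$ with $\Lambda_0\subset\Lambda\subset G$. In $\Gamma$, the variable $\varrho=r/c$ then ranges over a compact subset of $(0,\infty)$. There each of the finitely many relevant functions $E_j\circ l_0$ has finitely many critical points, all of finite order. This proves the assertions about $n$ and the critical values.

The term $1/(4r^2)$ can be omitted at the cost of $O(1)$. By (14),
$$|\Gamma(\lambda,c)|\le C+C\sum_j\int\min\big(c^{1/2},\,|\lambda-E_j(l_0(\varrho))|^{-1/2}\big)\,d\varrho. \tag{16}$$
For $\lambda\in\Lambda_0$, some derivative of $E_j\circ l_0-\lambda$ of order between $0$ and $n$ is locally bounded away from zero. So the set where $|\lambda-E_j\circ l_0|\le s$ has measure $O(s^{1/n})$, uniformly in $\lambda\in\Lambda_0$. Thus the integral in (16) is $O\big(1+\int_1^{\sqrt c}y^{-2/n}dy\big)$, which gives the three bounds. $\square$

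For Theorem 3 we need band edges with degenerate critical points. By (3), the periodic equation at $\lambda=0$ is equivalent to
$$u'=(qJ-z\sigma_3)u. \tag{17}$$
Let $M_q(z)$ be its monodromy matrix. We show that any finite Taylor data of $M_q$ at positive values of $z$ can be prescribed. The argument is of the kind used in control theory on Lie groups [6].

Let $\mathcal A$ be the quotient of $\mathbb R[z]$ by a polynomial whose roots are all positive. This is the algebra of Taylor jets at those roots, and $SL_2(\mathcal A)$ is a connected Lie group.

**Lemma 5.**

a) *A non-constant step function on $[0,\alpha]$ lies in a finite-dimensional affine family of step functions on which $q\mapsto M_q\in SL_2(\mathcal A)$ is a submersion at that function.*

b) *Every element of $SL_2(\mathcal A)$ is $M_q$ for a non-constant step function $q$ on some interval $[0,\alpha]$.*

*Proof.* a) If $\Phi$ is the fundamental matrix of (17), a variation $\dot q$ gives
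$$M^{-1}\dot M=\int_0^\alpha\dot q\,\Phi^{-1}J\Phi\,dx .$$
A linear functional annihilating all these annihilates $\Phi(x)^{-1}J\Phi(x)$ for every $x$. Hence it annihilates all one-sided derivatives at a jump $x_0$ of $q$. Up to sign and conjugation by $\Phi(x_0)$, these are the matrices $(\operatorname{ad}A)^jJ$, where $A=qJ-z\sigma_3$ and $q$ takes either of the two adjacent values. We have
$$(\operatorname{ad}A)^{2j+1}J=2z(4z^2-4q^2)^j\sigma_1,\qquad(\operatorname{ad}A)^{2j+2}J=4z(4z^2-4q^2)^j(zJ-q\sigma_3).$$
The element $z$ is invertible in $\mathcal A$, and $z^2$ generates $\mathcal A$ by Hermite interpolation. So for two different values of $q$ these matrices span $sl_2(\mathcal A)$, and the functional is zero.

b) The matrices $M_q$ of step functions form a semigroup $\mathcal S$. Its closure contains $e^{sJ}$ for all real $s$, as one sees by taking $q=s/\alpha$ and $\alpha\to0$. It also contains $e^{-sz\sigma_3}$ for $s\ge0$, and hence $Je^{-sz\sigma_3}J^{-1}=e^{sz\sigma_3}$. By the computation in a), $J$ and $z\sigma_3$ generate $sl_2(\mathcal A)$. Thus $\mathcal S$ is dense.

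By a), $\mathcal S$ contains a non-empty open set $\mathcal O$ coming from non-constant step functions. For any $M$, the open set $M\mathcal O^{-1}$ meets $\mathcal S$. Therefore $M\in\mathcal S\mathcal O$. $\square$

*Proof of Theorem 3.* By Lemma 5 b), choose $q$ with $M_q(1)=\operatorname{diag}(2,\frac12)$ and
$$M_q(z)=\begin{pmatrix}1-(z-2)^n&1\\-(z-2)^n&1\end{pmatrix}+O\big((z-2)^{n+1}\big).$$
Then $D=\operatorname{tr}M_q$ satisfies $D(1)>2$ and $2-D(z)\sim(z-2)^n$.

We first arrange that all other zeros of $D^2-4$ in $[1,\infty)$ are simple. By Lemma 1 b) there are finitely many of them, say $z_i$. Apply Lemma 5 a) with the $z_i$ as additional roots. This gives a smooth family of step functions through $q$ which keeps the above data at $1$ and $2$ fixed, and on which each $M_q(z_i)$ is a submersion to $SL_2(\mathbb R)$.

By the parametric transversality theorem, almost every nearby member of the family has the following property. Near each $z_i$, the curve $z\mapsto M_q(z)$ avoids $\pm I$ and is transversal to the surfaces $\{\operatorname{tr}=\pm2\}\setminus\{\pm I\}$. So the zeros near the $z_i$ are simple. No further zeros appear near $2$, by Rolle's theorem. None appear elsewhere, by continuity and Lemma 1 b), whose constant $L$ is uniform for uniformly bounded $q$. Fix such a $q$.

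For $m>1$ close to $1$, the point $0$ lies in a gap $G$ of $h$. Put $l_*=\sqrt{4-m^2}$. As $M_q(2)\ne I$, exactly one branch $E$ passes through $(0,l_*)$, and its effective mass coefficient $\mu(l_*)$ is non-zero. By (3), its eigenfunction is $e^{\phi(l)J}\tilde u(\cdot,z(l))$, with $\tilde u$ independent of $m$. Since $z'=l/z$ and $\phi'=m/(2z^2)$,
$$\beta(l_*)=\frac{l_*}2\int_0^\alpha\tilde u^TJ\,\partial_z\tilde u\,\Big|_{z=2}dx-\frac m8 .$$
This vanishes for at most one $m$. We choose $m$ so that $\beta(l_*)\ne0$.

Take $\lambda_2=0$, and a non-critical $\lambda_1<0$ in $G$. Then $\Gamma(\lambda_1,c)=O(1)$. By Lemma 2, simple zeros of $D^2-4$ give simple zeros of $E_j\circ l_0$, so by (16) they contribute $O(1)$ to $\Gamma(0,c)$. With $t=\varrho-1/l_*$ and a small $t_0>0$, Theorem 2 therefore gives
$$N(c)-cW=\frac{c\operatorname{sgn}\mu(l_*)}\pi\int_{-t_0}^{t_0}\Big\{\big(a(t)t^n+b(t)/c\big)_+^{1/2}-\big(a(t)t^n\big)_+^{1/2}\Big\}dt+O(1).$$
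Here $a(t)t^n=-\mu E$ and $b(t)=-\mu\beta l_0'$, and $a,b$ are smooth. We have $b(0)\neq0$. Lemma 2 gives $-\mu E\sim(2-D)/\alpha^2$, so $a(0)\ne0$, and $a(0)>0$ if $n$ is even.

For $n\ge3$, substitute $t=c^{-1/n}y$. By (14) the rescaled integrand is dominated by $C\min(1,|y|^{-n/2})$. So the assertion holds with
$$C_n=\frac{\operatorname{sgn}\mu(l_*)}\pi\int_{\mathbb R}\Big\{\big(a(0)y^n+b(0)\big)_+^{1/2}-\big(a(0)y^n\big)_+^{1/2}\Big\}dy .$$
The integrand has one sign and is non-zero where $a(0)y^n>0$. Hence $C_n\ne0$.

For $n=2$, the range $|t|\le Kc^{-1/2}$ contributes $O(1)$. Outside it, for large $K$, $c$ times the integrand is
$$\frac{b(t)}{2\sqrt{a(t)}\,|t|}+O(c^{-1}|t|^{-3}).$$
This gives $C_2=\operatorname{sgn}\mu(l_*)\,b(0)/\big(2\pi\sqrt{a(0)}\big)\ne0$. $\square$

## 6 Proof of Theorem 4.

Each $H_\kappa$ has discrete spectrum in $G$ by Section 3, so $H$ has pure point spectrum there. The inclusion $\sigma(h_l)\subset\sigma_{\rm ess}(H)$ is Theorem 2 of [11]. For the reverse inclusion in $G$ we use a standard localisation argument.

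Let $\lambda\in G$ lie in no $\sigma(h_l)$. By continuity and Lemma 1 b), there is $\eta>0$ with $\operatorname{dist}(\lambda,\sigma(h_l))\ge3\eta$ for all $l$. Put $c=|\kappa|\ge2$. For $u\in C_0^\infty(0,2c\varrho_0)$, integration by parts, as in [15], gives
$$\|Ju'+\kappa r^{-1}\sigma_1u\|^2\ge\int\frac{\kappa^2-|\kappa|}{r^2}|u|^2\,dr\ge\frac{\|u\|^2}{8\varrho_0^2}.$$
As $q$ is bounded, we can fix $\varrho_0$ so small that $\|(H_\kappa-\lambda)u\|\ge2\eta\|u\|$ for these $u$.

Choose finitely many smooth real functions $\chi_j(\varrho)$ with bounded derivatives and $\sum\chi_j^2=1$. Let the first be supported in $\varrho<2\varrho_0$, and let $1/\varrho$ vary by at most $\eta$ on the support of each of the others. Comparison with a suitable $h_l$ shows that the same lower bound holds for every $\chi_j(\cdot/c)u$ with $u\in C_0^\infty(0,\infty)$. Since $\sum\chi_j\chi_j'=0$,
$$4\eta^2\|u\|^2\le\sum_j\|(H_\kappa-\lambda)\chi_j(\cdot/c)u\|^2\le\|(H_\kappa-\lambda)u\|^2+Cc^{-2}\|u\|^2 .$$
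These $u$ form a core for $H_\kappa$. So for large $|\kappa|$, $H_\kappa$ has no spectrum in $(\lambda-\eta,\lambda+\eta)$. The remaining finitely many $H_\kappa$ have discrete spectrum near $\lambda$. Hence $\lambda\notin\sigma_{\rm ess}(H)$.

We turn to the example. The transfer matrix of (17) over $(0,1)$ is
$$T=e^{4J-z\sigma_3}=\cos\sqrt{16-z^2}\;I+s\,(4J-z\sigma_3),\qquad s=\frac{\sin\sqrt{16-z^2}}{\sqrt{16-z^2}}.$$
The transfer matrix over $(1,2)$ is $T^T$. At $\lambda=0$, therefore,
$$D=\operatorname{tr}\big(e^{-\delta z\sigma_3}T^TT\big)=\operatorname{tr}(Y^TY),\qquad Y=Te^{-\delta z\sigma_3/2}.$$
As $\det Y=1$, we have $D\ge2$, with equality only if $T^TT=e^{\delta z\sigma_3}$.

The off-diagonal entry of $T^TT$ is $8zs^2$. For $z>0$ it vanishes only if $s=0$, and then $T^TT=I$. So if $\delta>0$, then $D>2$ for all $z>0$. Thus $0$ lies in no $\sigma(h_l)$, and a neighbourhood of $0$ is free of essential spectrum of $H$.

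For $\delta=0$ and $\lambda=0$ we find $D=2+4z^2s^2$. This exceeds $2$ at $z=m=1$, and equals $2$ at $z_0=\sqrt{16-\pi^2}>1$. Hence there is an interval $[-\eta,\eta]$ of values $\lambda$ on which $D>2$ for $z=1$. Since $0$ belongs to the spectrum for $z=z_0$, there is also $\lambda'\in(-\eta,\eta)$ at which $|D|<2$ for $z=z_0$.

Both strict inequalities persist for small $\delta>0$. Then $[-\eta,\eta]$ lies in one gap $G$ of $h$. A neighbourhood of $\lambda'$ lies in $G\cap\sigma(h_l)$ for $l=\sqrt{z_0^2-1}$, and is therefore filled with dense point spectrum of $H$. $\square$
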